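\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theor}{Theorem}[section]
\newtheorem{Prop}[Theor]{Proposition}
\theoremstyle{definition}
\newtheorem{Defin}[Theor]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Fpg}{F_P^{\rm g}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\ps}[2]{\left\langle #1,#2\right\rangle}

\title{A short proof of the PDE characterisation of\\ geometric distribution functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Konen proved that every probability measure on $\R^d$ is obtained from its geometric distribution function by applying an explicit linear operator, which involves a fractional Laplacian when $d$ is even. We give a self-contained proof that fits on one page. It writes the spatial sign $x/\|x\|$ as an integral of dilates of one Gaussian vector field, after which the theorem, with its constant, reduces to Euler's Gamma integral. All dimensions and all measures are treated at once. No Riesz kernel, principal value or approximation of the measure is needed. The same representation gives the H\"older regularity of the geometric distribution function without elliptic theory.
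\end{abstract}

\section{Introduction}\label{sec:Intro}

On the real line, a probability measure is the derivative of its cdf. In $\R^d$ there are several competing notions of cdf, and one may ask of each whether the measure can be read off from it just as explicitly. This paper concerns the geometric, or spatial, cdf, which is associated with the quantiles of \cite{Cha1996}. We refer to \cite{Oja2010} for its use in rank-based inference and to \cite{GYK2026} for recent work on its estimation.

\begin{Defin}\label{DefCdf}
Let $K(x)=x/\|x\|$ for $x\in\R^d\setminus\{0\}$, and $K(0)=0$. If $Z$ is a random vector with law $P$, the geometric cdf of $P$ is
$$
\Fpg(x)=\E[K(x-Z)],\qquad x\in\R^d .
$$
\end{Defin}

\cite{Kol1997} showed that $\Fpg$ determines $P$. The main theorem of \cite{Kon2022}, Theorem 3.2 there, gives the inverse map: for every $d\geq1$ and every Borel probability measure $P$ on $\R^d$,
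\begin{equation}\label{eq:PDE}
P=\gamma_d\,(-\Delta)^{\frac{d-1}{2}}(\nabla\cdot\Fpg),
\qquad
\gamma_d^{-1}=2^d\pi^{\frac{d-1}{2}}\,\Gamma\Big(\frac{d+1}{2}\Big),
\end{equation}
in the sense of tempered distributions.

Konen's proof computes the Fourier transform of the Riesz kernel $1/\|x\|$ with Bessel functions, and from it that of $K$, which is a principal value. It deduces \eqref{eq:PDE} for Schwartz densities, separating the cases $d=1$, $d$ odd and $d$ even, and then reaches a general $P$ by weak approximation. The paper contains a second argument for Schwartz densities, which rests on the same transform of $1/\|x\|$. For odd $d$, an equivalent form of \eqref{eq:PDE} appears earlier in the proof of the Cram\'er--Wold theorem by \cite{LZ2018}. They use Fubini's theorem to reduce to a point mass and then apply Green's identity repeatedly. For even $d$ they embed $\R^d$ in $\R^{d+1}$, which gives uniqueness but not \eqref{eq:PDE}.

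The proof given here borrows the reduction by Fubini's theorem, together with the classical device of averaging dilated Gaussians; see Chapter III, \S3 of \cite{Ste1970} or Theorem 5.9 of \cite{LL2001}. The simplification comes from how the device is used. We decompose the bounded kernel $K$ itself, and we apply the operator in \eqref{eq:PDE} \emph{before} integrating over the dilations. In this order every integral converges absolutely, and no singular kernel ever appears.

Section \ref{sec:Operator} defines the operator, Section \ref{sec:Reconstruction} states the theorem, and Section \ref{sec:Regularity} treats measures with a H\"older density. Proofs are in the Appendices. The whole proof of \eqref{eq:PDE} consists of Appendices \ref{App:Operator} and \ref{App:Reconstruction}, and it uses no result of \cite{Kon2022}.

\subsection*{Notation}

We write $\ps{a}{b}=\sum_j a_jb_j$ for $a,b\in\C^d$, with no conjugation, and $\|\cdot\|$ for the Euclidean norm. Integrals without limits are over $\R^d$. The Schwartz class is $\SC(\R^d)$, and $\SC(\R^d)'$ is the space of tempered distributions. The space $\CC^{k,\beta}_\loc(\Omega)$ consists of the maps of class $\CC^k$ on $\Omega$ whose derivatives of order $k$ are locally $\beta$-H\"older. The Fourier transform
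$$
\widehat u(\xi)=\int u(x)e^{-2i\pi\ps{x}{\xi}}\,dx
$$
acts componentwise on vector fields. Besides its rules for derivatives, we use only the inversion formula on $\SC(\R^d)$, Plancherel's theorem, and the fact that $e^{-\pi\|x\|^2}$ is its own transform.

\section{The reconstruction operator}\label{sec:Operator}

On the Schwartz class, $(-\Delta)^s$ is the Fourier multiplier with symbol $(2\pi\|\xi\|)^{2s}$. For $\psi\in\SC(\R^d)$, the vector field $V_\psi:=\nabla(-\Delta)^{(d-1)/2}\psi$ is therefore given by
\begin{equation}\label{eq:V}
V_\psi(x)=i(2\pi)^d\int \|\xi\|^{d-1}\xi\;\widehat\psi(\xi)\,e^{2i\pi\ps{x}{\xi}}\,d\xi .
\end{equation}
This field need not be rapidly decreasing when $d$ is even. To pair it with a bounded map, we only need the following fact.

\begin{Prop}\label{PropL1}
For every $d\geq1$, the map $\psi\mapsto V_\psi$ is continuous from $\SC(\R^d)$ into $L^1(\R^d;\C^d)$.
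\end{Prop}

\begin{Defin}\label{DefOperator}
For a bounded Borel map $F:\R^d\to\R^d$, we denote by $\LL_dF=\gamma_d(-\Delta)^{(d-1)/2}(\nabla\cdot F)$ the tempered distribution
$$
\psi\mapsto-\gamma_d\int\ps{F(x)}{V_\psi(x)}dx .
$$
\end{Defin}

This is the operator of \cite{Kon2022}, where the divergence and the fractional Laplacian are likewise defined by transposition. The minus sign comes from transposing the divergence. It is missing from the formula printed there for the adjoint $\LL_d^*$, a slip that does not affect \eqref{eq:PDE}. The case $d=1$, $P=\delta_0$ confirms the sign, since $\frac12\int_\R{\rm sign}(x)\psi'(x)\,dx=-\psi(0)$.

\section{Reconstruction of an arbitrary measure}\label{sec:Reconstruction}

The kernel $K$ is invariant under dilations, and it is the average of all the dilates of a single Schwartz field:
\begin{equation}\label{eq:Mixture}
K(x)=\int_0^\infty G(x/s)\,\frac{ds}{s},
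\qquad\text{where}\quad
G(x):=2x\,e^{-\pi\|x\|^2}.
\end{equation}
Applied to $G(\cdot/s)$, the operator $\LL_d$ produces a function whose Fourier transform depends only on $s\|\xi\|$. The integral of this transform against $ds/s$ cannot depend on $\xi\neq0$, and a constant is the Fourier transform of a point mass at the origin. Appendix \ref{App:Reconstruction} carries out this computation against a test function, which proves the theorem.

\begin{Theor}[\citealp{Kon2022}]\label{TheorMain}
For every $d\geq1$ and every Borel probability measure $P$ on $\R^d$, we have $P=\LL_d\Fpg$ in $\SC(\R^d)'$. That is,
$$
\int\psi\,dP=-\gamma_d\int\ps{\Fpg(x)}{\nabla(-\Delta)^{\frac{d-1}{2}}\psi(x)}dx,
\qquad\forall\ \psi\in\SC(\R^d).
$$
\end{Theor}

No moment or density is assumed, and $P$ may have atoms.

\section{H\"older densities and pointwise reconstruction}\label{sec:Regularity}

This section is not needed for Theorem \ref{TheorMain}. It shows that \eqref{eq:Mixture} also yields Theorem 4.3 of \cite{Kon2022}, which was obtained there from Schauder estimates for $-\Delta$ and $(-\Delta)^{1/2}$.

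\begin{Theor}[\citealp{Kon2022}]\label{TheorReg}
Let $d\geq1$ and $k\geq0$ be integers, let $\beta\in(0,1)$, and let $\Omega\subset\R^d$ be open. Suppose that the restriction of the probability measure $P$ to $\Omega$ has a density $f\in\CC^{k,\beta}_\loc(\Omega)$. Then $\Fpg\in\CC^{d+k,\beta}_\loc(\Omega)$, and on $\Omega$ the distribution $\LL_d\Fpg$ is the continuous function $f$.
\end{Theor}

Thus $f(x)=(\LL_d\Fpg)(x)$ for all $x\in\Omega$, where the right-hand side is the value of the continuous representative. For odd $d$, it is computed with classical derivatives. If $P$ has a Schwartz density, we may take $\Omega=\R^d$ and any $k$, which gives Theorem 3.1 of \cite{Kon2022}.

\section{Concluding comments}\label{sec:Conclusion}

The shortest other proof of Theorem \ref{TheorMain} that we know combines Konen's second argument with Fubini's theorem and the textbook theory of Riesz potentials (Chapter V, \S1 of \citealp{Ste1970}). That route also needs Proposition \ref{PropL1}, without which the statement has no meaning. It then has four further steps:
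\begin{enumerate}
\item[(i)] treat $d=1$ separately, since $1/|x|$ is not locally integrable on $\R$;
\item[(ii)] justify the integration by parts that replaces $K$ by $\nabla\cdot K=(d-1)/\|x\|$;
\item[(iii)] compute the Fourier transform of $1/\|x\|$, usually by averaging Gaussians;
\item[(iv)] extend the resulting identity from Schwartz functions to $(-\Delta)^{(d-1)/2}\psi$.
\end{enumerate}
Appendix \ref{App:Reconstruction} is about as long as step (iii) alone, and the other three steps disappear.

The individual tools are all classical. Besides the sources named in Section \ref{sec:Intro}, the integration over scales is the one behind the reproducing formula of \cite{Cal1964}. Appendix \ref{App:Operator} is the standard argument of Bernstein, Carlson and Beurling (see Lemma 6.1.5 of \citealp{BL1976}), and Appendix \ref{App:Regularity} uses the usual splitting of scales for H\"older estimates (see Chapter V, \S4 of \citealp{Ste1970}). Our contribution is the shorter route to Konen's theorems.

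\begin{thebibliography}{99}

\bibitem[Bergh and L\"ofstr\"om(1976)]{BL1976}
Bergh, J. and L\"ofstr\"om, J. (1976). \emph{Interpolation Spaces: An Introduction}. Springer.

\bibitem[Calder\'on(1964)]{Cal1964}
Calder\'on, A. P. (1964). Intermediate spaces and interpolation, the complex method. \emph{Studia Math.} \textbf{24}, 113--190.

\bibitem[Chaudhuri(1996)]{Cha1996}
Chaudhuri, P. (1996). On a geometric notion of quantiles for multivariate data. \emph{J. Amer. Statist. Assoc.} \textbf{91}, 862--872.

\bibitem[Gnettner et al.(2026)]{GYK2026}
Gnettner, F., Yeon, H. and Kokoszka, P. (2026). Dimension-invariant uniform consistency of the empirical spatial distribution function and its associated spatial depth estimator. arXiv:2607.16092.

\bibitem[Koltchinskii(1997)]{Kol1997}
Koltchinskii, V. I. (1997). M-estimation, convexity and quantiles. \emph{Ann. Statist.} \textbf{25}, 435--477.

\bibitem[Konen(2022)]{Kon2022}
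Konen, D. (2022). PDE characterisation of geometric distribution functions and quantiles. arXiv:2208.11551.

\bibitem[Lieb and Loss(2001)]{LL2001}
Lieb, E. H. and Loss, M. (2001). \emph{Analysis}, 2nd edn. American Mathematical Society.

\bibitem[Lyons and Zumbrun(2018)]{LZ2018}
Lyons, R. and Zumbrun, K. (2018). A calculus proof of the Cram\'er--Wold theorem. \emph{Proc. Amer. Math. Soc.} \textbf{146}, 1331--1334. arXiv:1607.03206.

\bibitem[Oja(2010)]{Oja2010}
Oja, H. (2010). \emph{Multivariate Nonparametric Methods with R}. Springer.

\bibitem[Stein(1970)]{Ste1970}
Stein, E. M. (1970). \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press.

\end{thebibliography}

\appendix
\section*{Appendices}

\section{Proof for Section \ref{sec:Operator}}\label{App:Operator}

\begin{proof}[Proof of Proposition \ref{PropL1}]
The map $m(\xi)=\|\xi\|^{d-1}\xi$ is smooth away from the origin and homogeneous of degree $d$, so $\|\partial^\alpha m(\xi)\|\leq C_\alpha\|\xi\|^{d-|\alpha|}$. Its derivatives of order less than $d$ tend to $0$ at the origin, so integration by parts leaves no boundary term there. Hence the $\partial^\alpha m$ with $|\alpha|\leq d$ are weak derivatives on all of $\R^d$, and they have polynomial growth. By the Cauchy--Schwarz inequality, \eqref{eq:V} and Plancherel's theorem,
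$$
\|V_\psi\|_{L^1}
\leq\big\|(1+\|x\|)^{-d}\big\|_{L^2}\,\big\|(1+\|x\|)^{d}\,V_\psi\big\|_{L^2}
\leq C_d\sum_{|\alpha|\leq d}\big\|\partial^\alpha(m\widehat\psi)\big\|_{L^2}.
$$
By Leibniz's rule, the last sum is bounded by finitely many Schwartz seminorms of $\psi$.
\end{proof}

\section{Proof for Section \ref{sec:Reconstruction}}\label{App:Reconstruction}

\begin{proof}[Proof of Theorem \ref{TheorMain}]
Recall that $G(x)=2xe^{-\pi\|x\|^2}$. For $x\neq0$, the substitution $r=\|x\|/s$ gives
$$
\int_0^\infty\|G(x/s)\|\,\frac{ds}{s}=2\int_0^\infty e^{-\pi r^2}dr=1 .
$$
Since $G(x/s)$ is a positive multiple of $x$, this proves \eqref{eq:Mixture}, which is trivial at $x=0$. Also, $G=-\pi^{-1}\nabla e^{-\pi\|x\|^2}$, so that $\widehat G=-iG$.

Fix $\psi\in\SC(\R^d)$ and $z\in\R^d$, and put $w(r)=2(2\pi)^d\,r^{d+1}e^{-\pi r^2}$. For $s>0$, insert \eqref{eq:V} and integrate first in $x$, which is allowed because $G$ and $\|\xi\|^d\widehat\psi$ are integrable:
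\begin{align*}
\int\ps{G\Big(\frac{z-x}{s}\Big)}{V_\psi(x)}dx
&=i(2\pi)^d\int\ps{s^d\,\widehat G(s\xi)}{\|\xi\|^{d-1}\xi}\widehat\psi(\xi)\,e^{2i\pi\ps{z}{\xi}}\,d\xi\\
&=\int w(s\|\xi\|)\,\widehat\psi(\xi)\,e^{2i\pi\ps{z}{\xi}}\,d\xi .
\end{align*}
We now integrate both sides against $ds/s$. For every $\xi\neq0$, the substitution $t=\pi s^2\|\xi\|^2$ gives
$$
\int_0^\infty w(s\|\xi\|)\,\frac{ds}{s}
=\frac{(2\pi)^d}{\pi^{(d+1)/2}}\int_0^\infty t^{\frac{d+1}{2}}e^{-t}\,\frac{dt}{t}
=\gamma_d^{-1}.
$$
The double integrals on the left and on the right converge absolutely, with bounds $\|V_\psi\|_{L^1}$ and $\gamma_d^{-1}\|\widehat\psi\|_{L^1}$ respectively. Fubini's theorem, \eqref{eq:Mixture} and Fourier inversion thus yield
$$
\int\ps{K(z-x)}{V_\psi(x)}dx
=\gamma_d^{-1}\int\widehat\psi(\xi)\,e^{2i\pi\ps{z}{\xi}}\,d\xi
=\gamma_d^{-1}\psi(z).
$$
Finally, integrate against $dP(z)$. Fubini's theorem applies again, because $\|K\|\leq1$ and $V_\psi\in L^1$. Since $K$ is odd, $\int K(z-x)\,dP(z)=-\Fpg(x)$, and we obtain
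\[
-\int\ps{\Fpg(x)}{V_\psi(x)}dx=\gamma_d^{-1}\int\psi\,dP.\qedhere
\]
\end{proof}

\section{Proof for Section \ref{sec:Regularity}}\label{App:Regularity}

\begin{proof}[Proof of Theorem \ref{TheorReg}]
The assertion on $\LL_d\Fpg$ is Theorem \ref{TheorMain} restricted to $\Omega$, so only the regularity needs proof. Fix $x_0\in\Omega$, and choose $\chi\in\CC_c^\infty(\Omega)$ equal to $1$ near $x_0$. Then
$$
\Fpg=K*(\chi f)+K*\big((1-\chi)P\big).
$$
The second term is smooth near $x_0$, because each derivative of $K$ is bounded outside any neighbourhood of the origin. In the first term, $k$ derivatives can be put on $\chi f$. It therefore suffices to show that $K*\varphi\in\CC^{d,\beta}_\loc(\R^d)$ whenever $\varphi$ is compactly supported and $\beta$-H\"older.

Let $u_s=G(\cdot/s)*\varphi$. By \eqref{eq:Mixture}, we have $K*\varphi=\int_0^\infty u_s\,ds/s$, with absolute convergence at every point. For $|\alpha|\geq1$,
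$$
\partial^\alpha u_s(x)=s^{d-|\alpha|}\int(\partial^\alpha G)(y)\,\varphi(x-sy)\,dy .
$$
Since $\int\partial^\alpha G=0$, we may replace $\varphi(x-sy)$ by $\varphi(x-sy)-\varphi(x)$, which is $O(s^\beta\|y\|^\beta)$. Alternatively, we may bound $\partial^\alpha G$ by its supremum and use that $\varphi\in L^1$. With constants independent of $s$, these two estimates give
\begin{equation}\label{eq:Scales}
\|\partial^\alpha u_s\|_{L^\infty}\leq C_\alpha\min\big\{s^{d+\beta-|\alpha|},\,s^{-|\alpha|}\big\}.
\end{equation}
For $1\leq|\alpha|\leq d$, the right-hand side is integrable against $ds/s$. Hence $K*\varphi$ is of class $\CC^d$ and can be differentiated $d$ times under the integral. For $|\alpha|=d$ and $h\in\R^d$, using \eqref{eq:Scales} at the orders $d$ and $d+1$ gives
\begin{align*}
\big\|\partial^\alpha(K*\varphi)(x+h)-\partial^\alpha(K*\varphi)(x)\big\|
&\leq C\int_0^\infty\min\big\{s^\beta,\,\|h\|s^{\beta-1}\big\}\,\frac{ds}{s}\\
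&=\frac{C}{\beta(1-\beta)}\,\|h\|^\beta.\qedhere
\end{align*}
\end{proof}

\end{document}
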